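\documentclass{amsproc}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\P{{\mathbb P}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cU{{\mathcal U}}
\def\fn{{\mathfrak n}}
\DeclareMathOperator{\Locus}{Locus}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{The structure of varieties with a nef exterior power of the tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complex projective variety with nef $\bigwedge^rT_X$ and $\dim X\geq 2r-1$, where $r\geq2$. Up to a finite \'etale cover, $X$ is known to be a Fano fibration over an Abelian variety. We prove that either all extremal rational curves of the fiber are free, or the fiber is a rational homogeneous bundle with structure group $\C^*$ over a Fano variety of Picard number one. We determine exactly when such a bundle has nef $\bigwedge^rT$, in terms of its base. The bound $2r-1$ is optimal for every $r$. This extends Watanabe's structure theorem from $r=2$ to all $r$. The proof also gives a sharp splitting criterion for nef vector bundles on Fano varieties of Picard number one.
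\end{abstract}

\maketitle

\section{Introduction}

By Mori's theorem \cite{Mori}, ampleness of the tangent bundle characterizes projective space. When $T_X$ is only nef, Demailly, Peternell and Schneider \cite{DPS} showed that a finite \'etale cover of $X$ is a Fano fibration over an Abelian variety. Campana and Peternell \cite{CP91} conjectured that the fibers are homogeneous, and a proof appears in a recent preprint of Jiang and Li \cite{JL}. Nefness of $\bigwedge^rT_X$ gives a scale of weaker conditions, ending with nefness of $-K_X$. The case $r=2$ was treated by Campana and Peternell \cite{CP92} for threefolds, and by Watanabe in general:

\begin{theorem}[{\cite[Theorems 1.5 and 1.7, Corollary 1.6]{Wat21}}]\label{them:Wat}
Let $X$ be a smooth projective variety of dimension $n\geq3$ such that $\bigwedge^2T_X$ is nef and $T_X$ is not nef. Then $X$ is a Fano variety. If $\rho_X\geq 2$, then either every elementary contraction of $X$ is smooth, or $X$ is the blow-up of $\P^n$ at a point.
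\end{theorem}

Using a theorem of Gachet \cite{Gac}, Watanabe later extended the first assertion to all $r$ (see also \cite{Liu} for $r=3$):

\begin{theorem}[{\cite[Theorem 1.3]{Wat22}}]\label{them:alb}
Let $X$ be a smooth projective variety with nef $\bigwedge^rT_X$, where $1\leq r<\dim X$. Then a finite \'etale cover of $X$ is a locally trivial fibration over an Abelian variety, of dimension $q$ say, whose fiber $X'$ is a Fano variety. If $q\geq r-1$, then $T_X$ is nef. Otherwise $\bigwedge^{r-q}T_{X'}$ is nef.
\end{theorem}

This does not say which Fano varieties occur. To our knowledge, the second assertion of Theorem~\ref{them:Wat} has analogues only for small $r$. Yasutake \cite{Yas} treated Fano varieties with nef $\bigwedge^3T_X$ and a birational contraction. Gachet \cite{Gac} treated strictly nef $\bigwedge^3T_X$ and $\bigwedge^4T_X$, and Schmitz \cite{Sch} treated toric varieties with nef $\bigwedge^2T_X$ or ample $\bigwedge^3T_X$. Watanabe \cite{Wat24} studied contractions of Fano $n$-folds whose non-free rational curves have degree at least $n-2$, which is the numerical counterpart of $r=3$.

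In this paper we give a structure theorem for all $r$. The role of the blow-up of $\P^n$ is taken by the following varieties.

\begin{definition}\label{def:X}
Let $Y$ be a smooth Fano variety with $\rho_Y=1$, let $H$ be the ample generator of ${\rm Pic}(Y)$, and let $H^\times$ be its principal $\C^*$-bundle. Let $F$ be a rational homogeneous variety, possibly a point, and $\lambda:\C^*\to\Aut^0(F)$ a one-parameter subgroup. We put
$$X(Y,F,\lambda):=H^\times\times^{\C^*}F\longrightarrow Y.$$
There is a unique component of $F^{\C^*}$ along which all weights on $T_F$ are nonpositive. We write $-|\lambda|$ for the sum of these weights. Thus $|\lambda|\geq0$, with equality only if $\lambda$ is trivial.
\end{definition}

For example, $F=\P^f$ gives $\P_Y(\cO\oplus H^{a_1}\oplus\dots\oplus H^{a_f})$ with $a_i\geq0$, and $|\lambda|=\sum a_i$.

An \emph{extremal rational curve} on a Fano variety is a rational curve of minimal anticanonical degree in an extremal ray. We denote the pseudoindex of $Y$ by $\iota_Y$. Our main result is the following.

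\begin{theorem}\label{MT}
Let $r\geq2$, and let $X$ be a smooth projective variety with nef $\bigwedge^rT_X$ and $n=\dim X\geq2r-1$. Let $X'$ and $q$ be as in Theorem~\ref{them:alb}. Then one of the following holds:
\begin{enumerate}
\item Every extremal rational curve on $X'$ is free.
\item $X'\cong X(Y,F,\lambda)$, where $k:=r-q-\dim F\geq1$, the bundle $\bigwedge^kT_Y\otimes H^{-|\lambda|}$ is nef, and $\iota_Y\geq n-r+1+|\lambda|$.
\end{enumerate}
\end{theorem}

For Fano varieties the description is an equivalence.

\begin{theorem}\label{MT2}
Let $r\geq2$, and let $X$ be a smooth Fano variety of dimension $n\geq2r-1$ with a non-free extremal rational curve. Then the following are equivalent:
\begin{enumerate}
\item $\bigwedge^rT_X$ is nef.
\item $X\cong X(Y,F,\lambda)$, where $\dim F<r$ and $\bigwedge^{r-\dim F}T_Y\otimes H^{-|\lambda|}$ is nef.
\end{enumerate}
In this case one can take $Y$ with $\iota_Y\geq n-r+1+|\lambda|$.
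\end{theorem}

Theorem~\ref{MT2} applies to every Fano variety of dimension at least $2r-1$ with a non-smooth elementary contraction, whether divisorial, small or of fiber type. For $r=2$ it recovers the second assertion of Theorem~\ref{them:Wat}. For every $r\geq 2$, both theorems fail in dimension $2r-2$ (Example~\ref{ex:sharp}). In Section~\ref{sec:special} we deduce the list for $r=3$ and a complete classification of the toric case for all $r$ in our range.

The main step is to show that a large fiber of an extremal contraction of a homogeneous bundle contains a section (Proposition~\ref{prop:section}). This also gives a splitting criterion for vector bundles. For bundles of rank two on projective spaces and quadrics, compare \cite{APW}.

\begin{theorem}\label{them:split}
Let $Y$ be a smooth Fano variety with $\rho_Y=1$, and $\ell\subset Y$ a rational curve with $-K_Y\cdot\ell=\iota_Y$. Let $E$ be a nef vector bundle on $Y$ with
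$${\rm rk}\,E+c_1(E)\cdot\ell\ \leq\ 2\iota_Y-\dim Y-2.$$
Then $E$ is a direct sum of line bundles.
\end{theorem}

This bound is sharp. The bundle $T_{\P^m}(-1)$ and the dual universal subbundle on the Grassmannian ${\rm Gr}(2,k)$ exceed it by one.

Two problems are not solved here. We do not list the varieties $Y$ of Picard number one in Theorem~\ref{MT}~(2), and we do not classify the varieties in Theorem~\ref{MT}~(1). The latter have only smooth elementary contractions, and are homogeneous when the Picard number is one \cite[Theorem 35.2]{JL}; see \cite{Kan19} for higher Picard number. Alternative (1) cannot be replaced by nefness of $T_X$, since Ottaviani's sevenfold turns out to have nef $\bigwedge^3T$ (Example~\ref{ex:Ott}).

The proofs use the preprint \cite{JL} only through Theorem~\ref{them:CP}, and only in dimension at most $r-1$. For $r\leq6$ they therefore do not depend on it. Theorem~\ref{them:split} does not use it at all.

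\section{Preliminaries}

\subsection{Notation and Conventions}
We work over $\C$ and follow \cite{Kol} and \cite{Laz}.
\begin{itemize}
\item $\P(E)$ is the space of one-dimensional quotients of $E$.
\item The \emph{degree} of a curve on a Fano variety is its anticanonical degree. The length of an extremal ray $R$ is denoted by $\ell(R)$.
\item A \emph{family} $\cM$ on $V$ is an irreducible component of ${\rm RatCurves}^n(V)$, with universal $\P^1$-bundle $\cU\to\cM$ and evaluation $u:\cU\to V$. It is \emph{unsplit} if it is proper, and \emph{beautiful} if moreover all its members are free.
\item For a closed subset $Z\subset V$, the union of the $\cM$-curves meeting $Z$ is denoted by $\Locus(\cM)_Z$.
\item An \emph{$F$-bundle} is a smooth projective morphism with all fibers isomorphic to $F$.
\end{itemize}
Smooth Fano varieties are simply connected. If $Y$ is a smooth Fano variety with $\rho_Y=1$ and $\dim Y\geq2$, then Kodaira vanishing gives
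\begin{equation}\label{eq:H1}
H^1(Y,H^j)=0\quad\text{for all }j\in\mathbb Z.
\end{equation}

\subsection{Nef and ample vector bundles}
Quotients, extensions and exterior powers of nef bundles are nef. The kernel of a surjection from a nef bundle onto a trivial bundle is also nef \cite[Proposition 1.2]{CP91}.

For smooth varieties, the next lemma is a case of Le Potier's vanishing theorem. We need it for normal varieties, and argue topologically, as in the Lefschetz theorems for ample bundles \cite[\S7.1]{Laz}.

\begin{lemma}\label{lem:vanishing}
Let $B$ be a normal projective variety and $E$ an ample vector bundle on $B$ of rank $f<\dim B$. Then $H^1(B,E^\vee)=0$.
\end{lemma}

\begin{proof}
Put $t=\dim B$, and consider an extension $0\to\cO_B\to\tilde E\to E\to0$. The divisor $D=\P(E)\subset\P(\tilde E)$ has ample normal bundle. Its complement $U\to B$ is the affine bundle of splittings of the extension.

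By \cite[III, Theorem 4.2]{Har}, there is a birational morphism $\mu$ from $\P(\tilde E)$ onto a normal projective variety which is an isomorphism near $D$ and maps $D$ to an ample divisor. Hence $U'=\mu(U)$ is affine of dimension $t+f$. The exceptional locus $Z$ of $\mu$ is a complete subset of $U$, so $\mu(Z)$ is finite. Since $2t>t+f$, Artin's vanishing theorem \cite[Theorem 3.1.13]{Laz} gives
$$H^{2t}(U,Z;\Q)=H^{2t}(U',\mu(Z);\Q)=H^{2t}(U',\Q)=0.$$
On the other hand $H^{2t}(U,\Q)=H^{2t}(B,\Q)\neq0$. Thus $H^{2t}(Z,\Q)\neq0$, and $\dim Z\geq t$.

The map $Z\to B$ is proper and affine, hence finite. So a component of $Z$ is a finite cover of $B$ on which the extension splits. As $B$ is normal, taking the trace splits the extension on $B$.
\end{proof}

\subsection{Extremal contractions and families of rational curves}

\begin{proposition}\label{prop:IW}
Let $\psi$ be the contraction of an extremal ray $R$ of a smooth Fano variety $V$.
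\begin{enumerate}
\item {\rm(\cite{Ion}, \cite[Theorem 1.1]{Wis})} Every component $\Phi$ of a nontrivial fiber satisfies $\dim{\rm Exc}(\psi)+\dim\Phi\geq\dim V+\ell(R)-1$.
\item {\rm(\cite[Theorem 1.3]{HN})} If $\psi$ is of fiber type and all fibers have dimension $\ell(R)-1$, then $\psi$ is a $\P^{\ell(R)-1}$-bundle.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:families}
Let $\cM$ be an unsplit covering family of degree $\delta$ on a smooth Fano variety $V$.
\begin{enumerate}
\item {\rm(\cite[IV.2]{Kol})} Only finitely many $\cM$-curves pass through two distinct points. For every $x\in V$, each component of $u^{-1}(x)$ has dimension at least $\delta-2$. Each component of $\Locus(\cM)_x$ contains $x$ and has dimension at least $\delta-1$.
\item {\rm(\cite[Lemmas 5.1 and 5.4]{ACO})} Let $Z\subset V$ be a positive-dimensional subvariety whose curves have classes in one half-line, which does not contain $[\cM]$. Then $\dim\Locus(\cM)_Z\geq\dim Z+\delta-1$. Every curve in $\Locus(\cM)_Z$ has class $a[C]+b[\cM]$ with $C\subset Z$ and $a\geq0$.
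\item {\rm(\cite[IV.4]{Kol}, \cite[Proposition 1.2]{AW})} If $\rho_V=1$, any two points are joined by a chain of $\cM$-curves. In this case a vector bundle that is trivial on the normalization of every $\cM$-curve is trivial.
\item {\rm(\cite[Theorem 5.2]{DPS}, \cite[Theorem 4.4]{SW}; see \cite[\S2.4]{Wat21})} If $\cM$ is beautiful, then $u$ is smooth, and $[\cM]$ spans an extremal ray whose contraction is smooth.
\end{enumerate}
\end{proposition}

The following is a standard application of bend and break.

\begin{lemma}\label{lem:lift}
Let $\pi:V\to V'$ be a smooth contraction of a smooth Fano variety. Then $V'$ is Fano. Every rational curve $C\subset V'$ is the birational image of a rational curve $\tilde C\subset V$ with $-K_V\cdot\tilde C\leq-K_{V'}\cdot C$. If $C$ is non-free, so is $\tilde C$.
\end{lemma}

\begin{proof}
The first assertion is \cite[Corollary 2.9]{KMM}. The pullback of $\pi$ to the normalization of $C$ has a section \cite{GHS}. Choose one, $\tilde C$, with $-K_V\cdot\tilde C$ minimal. If $-K_{V/V'}\cdot\tilde C>0$, this section deforms with a point fixed. By the rigidity lemma it then degenerates to a section plus a nonzero vertical cycle, contrary to minimality. The last assertion follows from the surjection $T_V\to\pi^*T_{V'}$.
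\end{proof}

The next lemma is a variant of the simpliciality statements in \cite[Proposition 4]{MOSW} and \cite[Theorem 1.8]{Wat21}.

\begin{lemma}\label{lem:cone}
Let $V$ be a smooth Fano variety with $\rho=\rho_V\geq2$. If the classes of beautiful families $\cM_1,\dots,\cM_\rho$ form a basis of $N_1(V)$, then they generate $NE(V)$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to find a nonzero nef class vanishing on $\cM_1,\dots,\cM_{\rho-1}$. Call two points equivalent if they are joined by a chain of curves from these families.

Let $Z_j$ be the variety of chains of $j$ two-pointed curves, taken from these families in cyclic order, and let $a,b:Z_j\to V$ be the end points. The evaluation maps are smooth, and they have connected fibers because $V$ is simply connected. Hence $a$ is smooth with connected fibers. The sets $b(a^{-1}(x))$ are therefore irreducible, and they increase with $j$. Their dimension is the numerical dimension of $b^*A$ on $a^{-1}(x)$, for a very ample $A$, so it is independent of $x$.

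Thus for large $j$ the variety $\Gamma=(a,b)(Z_j)\subset V\times V$ is the graph of the equivalence relation, and all classes have the same dimension $s$. We have $s<\dim V$, since curves in a class lie in the span of the $\rho-1$ families \cite[IV.3.13.3]{Kol}.

Put $D={\rm pr}_{1*}([\Gamma]\cdot{\rm pr}_2^*A^{s+1})$. Given an equivalence class, $s+1$ general members of $|A|$ have no common point on it. They represent $D$ by an effective divisor disjoint from this class. So $D$ is nef and vanishes on $\cM_1,\dots,\cM_{\rho-1}$. The classes meeting a general complete intersection curve $C$ sweep out a set of dimension $s+1$, whence $D\cdot C>0$.
\end{proof}

\subsection{Rational homogeneous bundles}

\begin{theorem}[{\cite[Corollary 37.2]{JL}; in dimension at most five, \cite{Kan17} and the references there}]\label{them:CP}
A smooth Fano variety with nef tangent bundle is rational homogeneous.
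\end{theorem}

Let $F$ be rational homogeneous and $G=\Aut^0(F)$. Then $G$ is semisimple, and $F=G/P$ is rigid. An $F$-bundle over a simply connected base is associated with a principal $G$-bundle. We denote its adjoint bundle by $\cA$. The proof of the next lemma is Grothendieck's argument for $\P^1$ \cite{Gro}.

\begin{lemma}\label{lem:torus}
Let $X\to Y$ be an $F$-bundle over a smooth Fano variety with $\rho_Y=1$. If $\cA$ is a direct sum of line bundles, then $X\cong X(Y,F,\lambda)$ over $Y$ for some $\lambda$.
\end{lemma}

\begin{proof}
Write $\cA=\bigoplus_jV_j\otimes H^j$, and let $\cA_{\geq i}$ be the sum of the terms with $j\geq i$. Since ${\rm Hom}(H^a,H^b)=0$ for $a>b$, we have $[\cA_{\geq i},\cA_{\geq j}]\subset\cA_{\geq i+j}$. For the same reason, and because $\cA$ is self-dual, $\cA_{\geq0}=\cA_{\geq1}^\perp$ for the Killing form.

Fix $y\in Y$. The subalgebra $\mathfrak u=(\cA_{\geq1})_y$ consists of nilpotent elements, so $\mathfrak u\subset[\mathfrak b,\mathfrak b]$ for a Borel subalgebra $\mathfrak b$. Then $\mathfrak b\subset\mathfrak u^\perp=V_0\oplus\mathfrak u$. Choose a regular semisimple $h\in\mathfrak b$. There is $\xi\in V_0\subset H^0(Y,\cA)$ with $\xi(y)\in h+\mathfrak u$, and $\xi(y)$ is conjugate to $h$.

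The invariant polynomials of $\xi$ are constant on $Y$, so all values of $\xi$ are conjugate to $h$. This reduces the structure group to the centralizer of $h$, a maximal torus. Since ${\rm Pic}(Y)=\mathbb ZH$, every torus bundle is induced from $H^\times$ by a one-parameter subgroup.
\end{proof}

\section{Properties of varieties with nef $\bigwedge^rT_X$}

\subsection{Basic properties}
The following observations are known; see \cite{CP92} and \cite[\S2]{Wat22}.

\begin{lemma}\label{lem:basic}
Let $X$ be a smooth projective $n$-fold with nef $\bigwedge^rT_X$, where $r<n$.
\begin{enumerate}
\item Every non-free rational curve $C$ satisfies $-K_X\cdot C\geq n-r+1$.
\item If $X\to Y$ is smooth and $\dim Y\geq r$, then every fiber $F$ has nef tangent bundle.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $a_1\geq\dots\geq a_n$ be the splitting type of $T_X$ on $C$, so that $a_1\geq2$ and $a_n<0$. The last $r$ entries have nonnegative sum, which forces $a_{n-r+1}\geq1$. Hence $\sum a_i\geq2+(n-r-1)$.

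(2) The normal bundle $N$ of $F$ is trivial. The kernel of $\bigwedge^rT_X|_F\to\bigwedge^rN$ is therefore nef, and it surjects onto $T_F\otimes\bigwedge^{r-1}N$.
\end{proof}

\subsection{A smooth contraction onto a variety of Picard number one}
Fix an integer $\tau\geq2$. We say that a smooth Fano variety $V$ \emph{satisfies $(N_\tau)$} if $\dim V\leq2\tau-1$ and every non-free rational curve on $V$ has degree at least $\tau$. By Lemma~\ref{lem:lift}, this condition passes to the target of a smooth contraction.

\begin{lemma}\label{lem:N}
Assume that $V$ satisfies $(N_\tau)$.
\begin{enumerate}
\item If $\rho_V\geq2$ or $\dim V\leq2\tau-2$, then $V$ has an unsplit covering family.
\item Let $\rho_V\geq2$ and let $R$ be an extremal ray. If all extremal rational curves in $R$ are free, then $R$ is spanned by a beautiful family. Otherwise the contraction of $R$ has a fiber of dimension at least $\tau$.
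\end{enumerate}
\end{lemma}

\begin{proof}
(1) A dominating family of minimal degree has degree at most $\dim V+1$, and equality implies $\rho_V=1$ \cite[IV.2.6, II.4.21]{Kol}. So its degree is less than $2\tau$. In a degeneration, every component would be non-free by minimality, and the total degree would be at least $2\tau$.

(2) A family containing an extremal rational curve is unsplit, which gives the first assertion. Suppose that an extremal rational curve in $R$ is non-free, so that $\ell(R)\geq\tau$. If all fibers had dimension at most $\tau-1$, the contraction would be a projective bundle by Proposition~\ref{prop:IW}. All rational curves in its fibers would then be free.
\end{proof}

\begin{lemma}\label{lem:step}
Assume that $V$ satisfies $(N_\tau)$ and $\rho_V\geq2$. Let $\Phi\subset V$ be a subvariety of dimension at least $\tau$ whose curves have classes in one half-line $R$. Then $V$ has a smooth elementary contraction which is finite on $\Phi$.
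\end{lemma}

\begin{proof}
By Proposition~\ref{prop:families}~(4), it suffices to find a beautiful family whose class is not in $R$. Choose an extremal ray $R'\neq R$. By Lemma~\ref{lem:N}~(2), we may assume that a fiber of its contraction has a component $\Phi'$ of dimension at least $\tau$. Let $\cM$ be an unsplit covering family.

Suppose first that $\cM$ is beautiful. If $[\cM]\in R$, its smooth contraction contracts $\Phi$, so all its fibers have dimension at least $\tau$. The fiber through a point of $\Phi'$ then meets $\Phi'$ in dimension at least $2\tau-\dim V\geq1$. This contradicts $R\neq R'$. Hence $[\cM]\notin R$, as required.

Suppose now that $\cM$ is not beautiful. Then its degree is at least $\tau$. Let $Z$ be one of $\Phi,\Phi'$ whose curves are not proportional to $[\cM]$. By Proposition~\ref{prop:families}~(2), we have $\dim\Locus(\cM)_Z\geq2\tau-1$, so $\Locus(\cM)_Z=V$. The same proposition shows that $\rho_V=2$ and that $[\cM]$ spans an extremal ray $R''$.

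A fiber of the contraction of $R''$ meets $Z$ in finitely many points $z_i$, and it is the union of the sets $\Locus(\cM)_{z_i}$. So each of its components meets $Z$ in a nonempty finite set, and has dimension at most $\dim V-\dim Z\leq\tau-1$. It follows that $R''\neq R$. By Lemma~\ref{lem:N}~(2), $R''$ is spanned by a beautiful family.
\end{proof}

\begin{proposition}\label{prop:Y}
Let $r\geq2$, and let $X$ be a smooth Fano variety of dimension $n\geq2r-1$ with nef $\bigwedge^rT_X$ and $\rho_X\geq2$. Put $\tau=n-r+1$. Assume that an extremal ray $R$ contains a non-free extremal rational curve. Then the contraction of $R$ has a fiber of dimension at least $\tau$, and there is an $F$-bundle $\varphi:X\to Y$ such that:
\begin{enumerate}
\item $Y$ is a smooth Fano variety with $\rho_Y=1$ and an unsplit covering family;
\item $F$ is rational homogeneous, $1\leq\dim F<r$, and $\varphi$ does not contract $R$;
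\item every rational curve on $X$ not contracted by $\varphi$ has degree at least $\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
The inequality $n\geq2r-1$ means $n\leq2\tau-1$. So $X$ satisfies $(N_\tau)$ by Lemma~\ref{lem:basic}~(1). By Lemma~\ref{lem:N}~(2), a fiber of the contraction of $R$ has a component $\Phi$ of dimension at least $\tau$.

Apply Lemma~\ref{lem:step} repeatedly to $\Phi$ and its images. We obtain a smooth contraction $\varphi:X\to Y$ which is finite on $\Phi$, where $\rho_Y=1$ and $Y$ satisfies $(N_\tau)$. As $\dim Y\leq n-1\leq2\tau-2$, Lemma~\ref{lem:N}~(1) gives (1).

We have $\dim Y\geq\tau\geq r$. Hence the fibers of $\varphi$ are Fano varieties of dimension at most $r-1$, with nef tangent bundle by Lemma~\ref{lem:basic}~(2). They are homogeneous by Theorem~\ref{them:CP}, and mutually isomorphic by rigidity. This proves (2).

Since $T_X$ is nef on the fibers of $\varphi$, each extremal ray contracted by $\varphi$ is spanned by a beautiful family. These rays span $\ker\varphi_*$. Choose $\rho_X-1$ such families with independent classes.

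Let $C$ have minimal degree among the rational curves not contracted by $\varphi$. A family containing $C$ is unsplit. If the degree of $C$ is less than $\tau$, this family is beautiful. By Lemma~\ref{lem:cone}, it generates $NE(X)$ together with the chosen families. Then $[C]\in R$, which contradicts $\ell(R)\geq\tau$. This proves (3).
\end{proof}

\subsection{The varieties $X(Y,F,\lambda)$}
A point $x\in F^{\C^*}$ defines a section $s_x$ of $X=X(Y,F,\lambda)\to Y$. If $b_1,\dots,b_f$ are the weights on $T_xF$, then
\begin{equation}\label{eq:sx}
s_x^*T_X\cong T_Y\oplus H^{b_1}\oplus\dots\oplus H^{b_f}.
\end{equation}
We denote by $x_0$ a fixed point at which all weights are nonpositive.

\begin{proposition}\label{prop:criterion}
Let $X=X(Y,F,\lambda)$ and $f=\dim F<r\leq\dim X$. Then $\bigwedge^rT_X$ is nef if and only if $\bigwedge^{r-f}T_Y\otimes H^{-|\lambda|}$ is nef.
\end{proposition}

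\begin{proof}
By \eqref{eq:sx}, the second bundle is a direct summand of $s_{x_0}^*\bigwedge^rT_X$. This gives one implication.

Conversely, assume that it is nef. On any smooth curve mapping to $Y$, list the Harder--Narasimhan slopes of $T_Y$ with multiplicities. The $r-f$ smallest have sum at least $|\lambda|\deg H\geq0$, so the others are nonnegative. Hence
\begin{equation}\label{eq:k}
\textstyle\bigwedge^kT_Y\otimes H^{b}\text{ is nef for all }k\geq r-f\text{ and }b\geq-|\lambda|.
\end{equation}

A maximal torus $\mathbf T\subset\Aut^0(F)$ containing $\lambda(\C^*)$ acts on $X$ over $Y$. By the Borel fixed point theorem, every curve in $\P(\bigwedge^rT_X)$ is numerically equivalent to an effective sum of $\mathbf T$-stable curves. So it suffices to check nefness on the $\mathbf T$-stable curves of $X$. Such a curve lies either in a fiber, where $T_X$ is nef, or in a section $s_x(Y)$ with $x\in F^{\mathbf T}$.

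By \eqref{eq:sx} and \eqref{eq:k}, it remains to show that every weight of $\lambda$ on $\bigwedge^jT_xF$ is at least $-|\lambda|$. As $\bigwedge^jT_F$ is globally generated, such a weight occurs in $H^0(F,\bigwedge^jT_F)$. Taking leading Taylor coefficients at $x_0$, we see that it occurs in ${\rm Sym}^i(T_{x_0}F)^\vee\otimes\bigwedge^jT_{x_0}F$ for some $i$. All weights of this space are at least $-|\lambda|$.
\end{proof}

\section{Proof of Theorems~\ref{MT}, \ref{MT2} and \ref{them:split}}

\subsection{Sections in the fibers of an extremal contraction}

\begin{proposition}\label{prop:section}
Let $Y$ be a smooth Fano variety with $\rho_Y=1$ and an unsplit covering family $\cM$ of degree $\delta$. Let $\varphi:X\to Y$ be an $F$-bundle, where $F$ is rational homogeneous of positive dimension and $X$ is a Fano $n$-fold. Let $\psi:X\to W$ be the contraction of an extremal ray not contracted by $\varphi$, and $\Phi=\psi^{-1}(w)$ a fiber. Assume that
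$$\min\{\dim\Phi,\ \delta-1\}\geq n+2-\delta.$$
Then $\varphi$ has a section $s$ with $s(Y)\subset\Phi$, and $s^*\Omega_{X/Y}$ is nef.
\end{proposition}

\begin{proof}
Put $m=\dim Y$ and $f=\dim F$. Note that $\varphi$ is finite on $\Phi$. Let $L$ be the pullback of an ample line bundle on $W$, and put $\cE_k=\varphi_*L^k$ and $\cE=\cE_1$. Ample line bundles on $F$ are very ample, so $X$ embeds in $\P(\cE)$.

\smallskip
\emph{Step 1. The bundles $\cE$ and $\Omega_{X/Y}|_\Phi$ are nef.}
Let $A$ be very ample on $Y$. Kodaira vanishing on the Fano variety $X$ gives $H^i(Y,\cE_k\otimes A^j)=0$ for $i>0$ and $j,k\geq0$. By Castelnuovo--Mumford regularity, $\cE_k\otimes A^m$ is globally generated for all $k\geq0$.

The bundles $\cE_k$ are associated with one principal bundle under the reductive group $\Aut^0(F,L|_F)$, through the representations $H^0(F,L^k)$. By the Borel--Weil theorem these are irreducible, with extremal weights $k$ times those of $H^0(F,L)$. On a smooth curve $C\to Y$, the Harder--Narasimhan slopes of an associated bundle are the pairings of its weights with the Harder--Narasimhan type of the principal bundle \cite[\S10]{AB}. Therefore
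$$k\,\mu_{\min}(\cE|_C)=\mu_{\min}(\cE_k|_C)\geq-m\deg A|_C\quad\text{for all }k\geq1.$$
So $\cE$ is nef. The bundle $\Omega_{X/Y}\otimes L$ is a quotient of the kernel of $\varphi^*\cE\to L$. Since $L$ is trivial on $\Phi$, this kernel is nef on $\Phi$, and so is $\Omega_{X/Y}$.

\smallskip
Let $\Sigma$ be the union of the components of $\varphi(\Phi)$ of dimension at least $n+2-\delta$. It is nonempty by assumption.

\smallskip
\emph{Step 2. Every $\cM$-curve meeting $\Sigma$ lies in $\varphi(\Phi)$.}
Suppose not. Then there are a point $y\notin\varphi(\Phi)$, a component $\Phi_0$ of $\Phi$ with $\dim\Phi_0\geq n+2-\delta$, and an $\cM$-curve joining $y$ to $\varphi(\Phi_0)$. So the projective scheme
$$\bigl(u^{-1}(y)\times_\cM\cU\bigr)\times_Y\Phi_0$$
is nonempty. Let $B$ be the normalization of one of its components. As $Y$ is smooth, Proposition~\ref{prop:families}~(1) gives
$$\dim B\geq(\delta-1)+\dim\Phi_0-m\geq f+1.$$
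The projection $\sigma_0:B\to\Phi_0$ is finite, since only finitely many $\cM$-curves pass through two distinct points.

Consider the $\P^1$-bundle $S=B\times_\cM\cU$ over $B$, with evaluation $e:S\to Y$. It has two disjoint sections $B_0$ and $B_\infty$, with $e(B_0)=y$ and $e|_{B_\infty}=\varphi\circ\sigma_0$. The class $e^*H-(H\cdot\cM)B_\infty$ is trivial on the fibers and on $B_0$, hence trivial. Thus the normal bundle $M$ of $B_\infty$ is ample.

Let $I$ be the ideal of $B_\infty$, and let $S_k\subset S$ be defined by $I^{k+1}$. Since $\varphi$ is smooth, the obstruction to extending a $Y$-morphism $\sigma_{k-1}:S_{k-1}\to X$ with $\sigma_{k-1}|_{B_\infty}=\sigma_0$ to $S_k$ lies in
$$H^1(B,\ \sigma_0^*T_{X/Y}\otimes M^{-k}).$$
For $k\geq 1$, the bundle $\sigma_0^*\Omega_{X/Y}\otimes M^k$ is ample by Step~1, and it has rank $f<\dim B$. So this group vanishes by Lemma~\ref{lem:vanishing}. We obtain $Y$-morphisms $\sigma_k:S_k\to X$ extending $\sigma_0$ for all $k$.

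The set-theoretic image of $\psi\circ\sigma_k$ is $\{w\}$, so this map factors through an affine neighborhood of $w$. Moreover $H^0(S_k,\cO_{S_k})=\C$, because $M$ is ample. Hence $\sigma_k$ factors through the scheme-theoretic fiber of $\psi$ over $w$.

Let $Y_0\subset Y$ be the scheme-theoretic image of this fiber. The ideal of $e^{-1}(Y_0)$ is then contained in every power of $I$. Since $S$ is integral, this ideal is zero. Thus $y\in e(S)\subset\varphi(\Phi)$, a contradiction.

\smallskip
\emph{Step 3. We have $\varphi(\Phi)=Y$.}
Let $y\in\Sigma$. Each component of $\Locus(\cM)_y$ lies in $\varphi(\Phi)$ by Step~2, and has dimension at least $\delta-1\geq n+2-\delta$. So it lies in $\Sigma$. Proposition~\ref{prop:families}~(3) now gives $\Sigma=Y$.

\smallskip
\emph{Step 4. A component $\Phi_1$ of $\Phi$ dominating $Y$ is a section.}
Let $\nu:Y'\to Y$ be a finite Galois cover which factors through $\Phi_1$, with $Y'$ normal and irreducible. Let $\Gamma$ be its group. The map $Y'\to\Phi_1\subset\P(\cE)$ is given by a surjection $\nu^*\cE\to L|_{Y'}\cong\cO_{Y'}$, that is, by an element $v$ of $V=H^0(Y',\nu^*\cE^\vee)$.

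As $\cE$ is nef, a nonzero element of $V$ has no zeros. So for each $y'\in Y'$ the evaluation $V\to\cE^\vee_{\nu(y')}$ is injective, and the stabilizer of $y'$ acts trivially on $V$. The quotient of $Y'$ by the subgroup generated by all stabilizers is \'etale over $Y$. Since $Y$ is simply connected, this subgroup is $\Gamma$. Hence $v$ descends to a surjection $\cE\to\cO_Y$, which defines a section $s$ with image $\Phi_1$. The bundle $s^*\Omega_{X/Y}$ is nef by Step~1.
\end{proof}

\subsection{Splitting of nef vector bundles}

\begin{proof}[Proof of Theorem~\ref{them:split}]
Put $m=\dim Y$, $\iota=\iota_Y$, $e={\rm rk}\,E$ and $c=c_1(E)\cdot\ell$. We use induction on $e$, and may assume $e\geq2$. As $\iota\leq m+1$, the hypothesis gives $\iota>c$ and $m\geq2$. A dominating family of minimal degree $\delta$ satisfies $\iota\leq\delta\leq m+1<2\iota$, so it is unsplit.

Let $\varphi:X=\P(E)\to Y$, with tautological class $\xi$, and put $n=m+e-1$. The divisor
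$$-K_X\equiv e\xi+\Bigl(1-\frac c\iota\Bigr)\varphi^*(-K_Y)$$
is ample. It has degree at least $\iota-c$ on every rational curve not contracted by $\varphi$. By Proposition~\ref{prop:IW}~(1), the second elementary contraction of $X$ has a fiber $\Phi$ with $\dim\Phi\geq\iota-c-1$. Thus
$$\min\{\dim\Phi,\ \delta-1\}\geq\iota-c-1\geq m+e+1-\iota\geq n+2-\delta.$$

Proposition~\ref{prop:section} gives an exact sequence $0\to E'\to E\to\Lambda\to0$, where $\Lambda$ is a line bundle and $E'\otimes\Lambda^{-1}=s^*\Omega_{X/Y}$ is nef. Since $\Lambda$ is nef, $c_1(E'\otimes\Lambda^{-1})\cdot\ell\leq c$. By induction $E'$ is a direct sum of line bundles, and the sequence splits by \eqref{eq:H1}.
\end{proof}

\subsection{Conclusions}

\begin{proof}[Proof of Theorem~\ref{MT2}]
Proposition~\ref{prop:criterion} shows that (2) implies (1). Assume (1), and put $\tau=n-r+1$, so that $2\tau\geq n+1$. If $\rho_X=1$, take $Y=X$ and let $F$ be a point. Then $\iota_Y\geq\tau$ by Lemma~\ref{lem:basic}~(1).

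Assume $\rho_X\geq2$. Let $R$ be the ray of a non-free extremal rational curve, and take $\varphi:X\to Y$ as in Proposition~\ref{prop:Y}. Put $m=\dim Y$ and $f=\dim F$. Let $\cM$ be an unsplit covering family on $Y$, of degree $\delta$, and let $\ell\subset Y$ be a rational curve of degree $\iota_Y$. By Lemma~\ref{lem:lift} and Proposition~\ref{prop:Y}~(3), we have $\delta\geq\tau$. We claim that the adjoint bundle $\cA$ is a direct sum of line bundles.

\smallskip
\emph{Case $\delta=\tau$.} By \cite{Gro}, the pullback of $X$ to the normalization of an $\cM$-curve is $X(\P^1,F,\mu)$ for some $\mu$. Its section $s_{x_0}$ has degree $\delta-|\mu|$ in $X$. So $\mu$ is trivial by Proposition~\ref{prop:Y}~(3). Then $\cA$ is trivial by Proposition~\ref{prop:families}~(3).

\smallskip
\emph{Case $\delta\geq\tau+1$.} Here $n+2-\delta\leq\tau\leq\delta-1$, and the contraction of $R$ has a fiber of dimension at least $\tau$. By Proposition~\ref{prop:section}, there is a section $s$ such that $E=s^*\Omega_{X/Y}$ is nef.

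The section reduces the structure group to $P$, where $F=G/P$. Let $\fn$ be the nilradical of $\mathfrak p={\rm Lie}(P)$, and put $\mathfrak l=\mathfrak p/\fn$. The bundle $E$ is associated with $\fn\cong(\mathfrak g/\mathfrak p)^\vee$. Let $E_1$ be its quotient associated with $\fn/[\fn,\fn]$. Then $E_1$ is nef. The kernel of $E\to E_1$ is a quotient of $\bigwedge^2E$, so it is nef too. Therefore $c_1(E_1)\cdot\ell\leq c:=c_1(E)\cdot\ell$.

If $c=0$, then $E$ and $E_1$ are trivial by Proposition~\ref{prop:families}~(3). Suppose $c\geq1$. The curve $s(\ell)$ has degree $\iota_Y-c$, which is at least $\tau$ by Proposition~\ref{prop:Y}~(3). So
$$2\iota_Y\geq2\tau+2c\geq m+f+c+2.$$
By Theorem~\ref{them:split}, $E$ and $E_1$ are again direct sums of line bundles.

The reductive algebra $\mathfrak l$ acts faithfully on $\fn/[\fn,\fn]$. Indeed, identify $\mathfrak l$ with a Levi subalgebra. The kernel of the action centralizes $\fn$ and the opposite nilradical, so it is an ideal of $\mathfrak g$ contained in $\mathfrak p$. It is zero because $G$ acts faithfully on $F$.

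Hence the bundle associated with $\mathfrak l$ is a direct summand of $E_1^\vee\otimes E_1$. By the Krull--Schmidt theorem, it is a direct sum of line bundles. Now $\cA$ has a filtration whose graded pieces are $E$, this bundle, and $E^\vee$. The claim follows from \eqref{eq:H1}.

\smallskip
By Lemma~\ref{lem:torus}, $X\cong X(Y,F,\lambda)$ over $Y$, and Proposition~\ref{prop:criterion} gives (2). Finally, $s_{x_0}(\ell)$ has degree $\iota_Y-|\lambda|H\cdot\ell\geq\tau$. Hence $\iota_Y\geq n-r+1+|\lambda|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT}]
If $q\geq r-1$, then $T_X$ is nef. So is $T_{X'}$, as $X'$ has trivial normal bundle, and (1) holds. Otherwise $r-q\geq2$, the bundle $\bigwedge^{r-q}T_{X'}$ is nef, and $\dim X'=n-q\geq2(r-q)-1$. If (1) fails, Theorem~\ref{MT2} applied to $X'$ gives (2).
\end{proof}

\section{Special varieties}\label{sec:special}

The condition on $Y$ is often easy to check. Let $m=\dim Y$ and $-K_Y=iH$. Then $\bigwedge^kT_Y\otimes H^{-c}\cong\Omega_Y^{m-k}\otimes H^{i-c}$. If $H$ is very ample, this is globally generated as soon as $i-c\geq m-k+1$, because $\Omega^p_{\P^N}(p+1)$ is globally generated. Restricting to lines gives the converse for projective spaces and quadrics. Thus for $1\leq k<m$,
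\begin{equation}\label{eq:PQ}
\textstyle\bigwedge^kT_{\P^m}(-c)\text{ is nef}\iff c\leq k,\qquad\bigwedge^kT_{Q^m}(-c)\text{ is nef}\iff c\leq k-1.
\end{equation}

\subsection{Toric case}
The case $r=2$ of the following is due to Schmitz \cite{Sch}.

\begin{corollary}
Let $r\geq2$, and let $X$ be a smooth projective toric variety of dimension at least $2r-1$. Then $\bigwedge^rT_X$ is nef if and only if $X$ is a product of projective spaces, or a fiber product over $\P^m$ of bundles $\P\bigl(\cO\oplus\bigoplus_j\cO(a_{ij})\bigr)$ with $a_{ij}\geq0$ and $\sum_{i,j}(a_{ij}+1)\leq r$.
\end{corollary}

\begin{proof}
Sufficiency follows from Proposition~\ref{prop:criterion} and \eqref{eq:PQ}. Conversely, $X$ is simply connected, hence Fano by Theorem~\ref{them:alb}. A smooth projective toric variety on which every effective divisor is nef is a product of projective spaces \cite[\S5]{FS}. This settles the case where all extremal rational curves are free.

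Otherwise $X\cong X(Y,F,\lambda)$ by Theorem~\ref{MT2}, and $Y$ and $F$ are toric. So $Y\cong\P^m$, and $F$ is a product of projective spaces. By \eqref{eq:PQ}, $\dim F+|\lambda|\leq r$, which is the stated inequality.
\end{proof}

\subsection{The case $r=3$}
For the varieties with a birational contraction in the next list, compare \cite{Yas}.

\begin{corollary}
Let $X$ be a smooth Fano variety of dimension $n\geq5$ with $\rho_X\geq2$ and a non-free extremal rational curve. Then $\bigwedge^3T_X$ is nef if and only if $X$ is one of the following:
\begin{enumerate}
\item $\P^1\times Y$, where $Y$ is Fano with $\rho_Y=1$ and nef $\bigwedge^2T_Y$;
\item $\P(\cO\oplus\cO(1))$ over $\P^{n-1}$ or $Q^{n-1}$, or $\P(\cO\oplus\cO(2))$ over $\P^{n-1}$;
\item the blow-up of $\P^n$ along a line;
\item the product of $\P^1$ and the blow-up of $\P^{n-1}$ at a point.
\end{enumerate}
\end{corollary}

\begin{proof}
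Assume that $\bigwedge^3T_X$ is nef, and apply Theorem~\ref{MT2}. Put $f=\dim F\in\{1,2\}$ and $c=|\lambda|$. Then $\iota_Y\geq\dim Y+f+c-2$, so $f+c\leq3$. By \cite{CMSB} and \cite{DH}, $Y$ is a projective space if $f+c=3$, and a projective space or a quadric if $f+c=2$. The pair $(f,c)=(2,0)$ is excluded, since it makes $T_X$ nef. The remaining pairs give the list. The converse follows from Proposition~\ref{prop:criterion} and \eqref{eq:PQ}.
\end{proof}

\subsection{Sharpness}

\begin{example}\label{ex:sharp}
Theorems~\ref{MT} and \ref{MT2} fail for $n=2r-2$. For $r=2$, take a del Pezzo surface of degree at most seven. For $r\geq3$, take
$$X=\{x_0y_0+\dots+x_{r-1}y_{r-1}=0\}\subset\P^{r-1}\times\P^r.$$
This is a smooth Fano variety with $\rho_X=2$ and $-K_X=\cO(r-1,r)$. The bundle $\bigwedge^rT_X\cong\Omega_X^{r-2}(r-1,r)$ is a quotient of the restriction of $\Omega^{r-2}_{\P^{r-1}\times\P^r}(r-1,r)$. So it is globally generated.

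The second projection has a jumping fiber $\P^{r-1}$ over $(0:\dots:0:1)$. Its normal bundle has degree $-1$ on lines, so these lines are non-free extremal rational curves. The first projection is $\P(T_{\P^{r-1}}(-1)\oplus\cO)$, and this vector bundle is not a direct sum of line bundles. Hence $X$ is not of the form $X(Y,F,\lambda)$.
\end{example}

\begin{example}\label{ex:Ott}
Regard $Q^5$ as the variety of complex octonions of square zero, up to scalars. Ottaviani's sevenfold is
$$X_0=\{(x,y)\in Q^5\times Q^5\mid xy=0\}.$$
By \cite[\S2]{Kan19}, it is a Fano variety of Picard number two, both projections are $\P^2$-bundles whose fibers are planes, and $T_{X_0}$ is not nef. In particular $-K_{X_0}=\cO(3,3)$, and all extremal rational curves are free. We show that $\bigwedge^3T_{X_0}$ is nef.

As in Proposition~\ref{prop:criterion}, it suffices to test curves stable under a Borel subgroup of $G_2$. On $Q^5=G_2/P$ this subgroup has one fixed point $p$ and one stable curve, a line $\ell$. The line is spanned by the two highest weight vectors of the octonions, whose products vanish for weight reasons. So $\ell\times\ell\subset X_0$. The stable curves of $X_0$ are $\ell\times\{p\}$, $\{p\}\times\ell$ and the diagonal $\Delta$ of $\ell\times\ell$. The first two are free.

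On $\Delta$, the relative tangent bundle of the first projection has degree $6-5=1$ and contains $T_\ell=\cO(2)$ as a subbundle. So it is $\cO(2)\oplus\cO(-1)$. The diagonal $Q^5\subset X_0$ is a section containing $\Delta$, and $T_{Q^5}|_\ell=\cO(2)\oplus\cO(1)^{\oplus3}\oplus\cO$. Hence $T_{X_0}|_\Delta$ has splitting type $(2,2,1,1,1,0,-1)$. Therefore $\bigwedge^3T_{X_0}$ is nef, while $\bigwedge^2T_{X_0}$ is not.
\end{example}

\end{document}
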